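\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dt}{\,\cdot\,}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cop}{^{\mathrm{cop}}}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip\noindent\ignorespaces}

\begin{document}

\centerline{\bf\Large Duality for weak multiplier Hopf algebras}
\medskip
\centerline{\bf A short proof}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}
Let $(A,\Delta)$ be a regular weak multiplier Hopf algebra with a faithful set of integrals. Van Daele and Wang proved that its dual $\wh A$ is an object of the same kind and that the dual of $\wh A$ is $A$. They also proved that a single faithful integral on $A$ yields one on $\wh A$. We give a short proof of all these statements.

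It rests on two observations. The first is that integrals can generate only one separating space of functionals. This follows by multiplying a space generated by right integrals with one generated by left integrals. The second is that the operators by which $\wh A$ acts on $A$ have finite rank after multiplication by an element of $A$. This allows the structure of $A$ to be transposed, and the \emph{traces} of these operators, twisted by $S^2$, are integrals on $\wh A$. One formula for the traces gives invariance, faithfulness and biduality.

\setcounter{section}{-1}
\section{Introduction}

This paper contains a short proof of the duality theorem of Van Daele and Wang \cite{VW3}. We first recall the objects involved.

Let $A$ be a non-degenerate idempotent algebra with multiplication map $\mu$. A \emph{coproduct} is a homomorphism $\Delta:A\to M(A\ot A)$ such that the canonical maps
\[
T_1(x\ot y)=\Delta(x)(1\ot y),\qquad T_2(x\ot y)=(x\ot 1)\Delta(y)
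\]
take values in $A\ot A$ and $T_2\ot\iota$ commutes with $\iota\ot T_1$. It is \emph{full} if $A$ is spanned by the elements $(\iota\ot\omega)T_1(x\ot y)$, and also by the elements $(\omega\ot\iota)T_2(x\ot y)$, where $\omega$ runs over all linear functionals. A \emph{counit} is a functional $\eps$ with $(\eps\ot\iota)T_1=(\iota\ot\eps)T_2=\mu$.

A pair $(A,\Delta)$ with a full coproduct and a counit is a \emph{regular weak multiplier Hopf algebra} precisely when the following conditions hold.
\begin{itemize}
\item[(W1)] There is a linear bijection $S$ of $A$, the antipode, such that
\[
R_1(x\ot y)=\sum x_{(1)}\ot S(x_{(2)})y,\qquad R_2(x\ot y)=\sum xS(y_{(1)})\ot y_{(2)}
\]
define maps from $A\ot A$ to itself with $T_iR_iT_i=T_i$ and $R_iT_iR_i=R_i$.
\item[(W2)] There is an $E\in M(A\ot A)$, the canonical idempotent, such that $T_1R_1(X)=EX$ and $T_2R_2(X)=XE$ for all $X\in A\ot A$.
\item[(W3)] $(\Delta\ot\iota)(E)=(1\ot E)(E\ot 1)=(E\ot 1)(1\ot E)$.
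\end{itemize}
The formula for $R_1$ is understood after left multiplication by $z\ot1$ with $z\in A$, and the one for $R_2$ after right multiplication by $1\ot z$. By (W1) and (W2) we have $\Delta(A)(A\ot A)=E(A\ot A)$ and $(A\ot A)\Delta(A)=(A\ot A)E$. Therefore $\Delta$ and $\Delta\ot\iota$ extend uniquely to homomorphisms on the multiplier algebras that send $1$ to $E$ and to $E\ot1$ respectively.

This is the form of the axioms given by Theorem 2.9 and Section 4 of \cite{VW1}. It is only a small step from Definition 1.14 of that paper. Indeed, the kernel of $T_i$ is the range of $\iota-R_iT_i$, and $R_iT_i$ is the map $G_i$ of that definition because (W2) reads $(1\ot x)E=\sum S(x_{(1)})x_{(2)}\ot x_{(3)}$ and $E(x\ot1)=\sum x_{(1)}\ot x_{(2)}S(x_{(3)})$.

Besides the axioms we use three standard facts, none of which concerns integrals or duality.
\begin{itemize}
\item[(F1)] The algebra $A$ has local units \cite[Proposition 4.9]{VW1}.
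\item[(F2)] The pairs $A\op=(A\op,\Delta)$ and $A\cop=(A,\Delta\cop)$ are again regular weak multiplier Hopf algebras, and $S$ is an isomorphism of $(A,\Delta)$ onto $(A\op,\Delta\cop)$ \cite[Sections 3 and 4]{VW1}.
\item[(F3)] Let $A_s$ and $A_t$ be the multiplier algebras of the source and target algebras. An element $m\in M(A)$ is in $A_t$ if and only if $\Delta(m)=E(m\ot1)$, and also if and only if $\Delta(m)=(m\ot1)E$. The same holds for $A_s$, with $1\ot m$ in place of $m\ot1$ \cite[2.4, 2.5 and 2.16]{VW2}.
\end{itemize}

The duality theorem concerns such a pair with a faithful set of integrals, also called an \emph{algebraic quantum groupoid}. It says that the dual $\wh A$ is a regular weak multiplier Hopf algebra (Theorem \ref{thm:dual}), that $\wh A$ has a faithful set of integrals and its dual is $A$ (Theorem \ref{thm:bidual}), and that $\wh A$ has a single faithful integral if $A$ has one (Theorem \ref{thm:single}). These are Theorems 2.15, 2.19 and 2.21 of \cite{VW3}.

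\head{Relation with earlier work}
The theorem extends the duality of finite-dimensional weak Hopf algebras \cite{BNS} and that of multiplier Hopf algebras with integrals \cite{VD2}. Timmermann \cite{T} obtained the case of a single faithful integral from his duality for multiplier Hopf algebroids. The two approaches are compared in \cite{TVW}, where the one in \cite{VW3} is found to be the easier. We know of no other proof.

No result of \cite{VW3} is assumed here, but we keep its definitions and two of its ideas. One is the strong invariance of integrals, which we prove by a shortened form of the argument given there. The other, which goes back to \cite{VD2}, is to define the dual structure by transposing the canonical maps. The simplifications are the following.

\smallskip
i) In \cite[1.6 and 1.13]{VW3} the four descriptions of $\wh A$ are matched by four explicit identities between integrals and eight spanning statements. We replace these by the equality $\mathcal L=\mathcal R\mathcal L=\mathcal R$ in Proposition \ref{prop:unique}. The product $\mathcal R\mathcal L$ is implicit in those identities, and the conclusion is analogous to the equality of the two rational duals of a semiperfect coalgebra \cite[Corollary 3.2.17]{DNR}. Our statement holds for arbitrary sets of integrals, and for this reason it does much more. It shows that $\wh A$ is idempotent, stable under the antipode and the same for $A\op$ and $A\cop$. It also identifies the bidual without any need to know all the integrals on $\wh A$.

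\smallskip
ii) The axioms for $\wh A$ are checked by evaluating functionals on elementary tensors. We need neither the extension of the pairing to $M(\wh A)$, nor the idempotents $F_1,\dots,F_4$, nor the distinguished functionals on the source and target algebras.

\smallskip
iii) Our integrals $\psi_a$ on $\wh A$ are those of \cite[2.16]{VW3}. There they are defined on generators, and separate computations show that they are well defined, that they are invariant, that each of the two faithfulness conditions holds, and that they give back $A$. We define them as traces, so that they are well defined from the start, and the other properties come from Proposition \ref{prop:trace}. For finite-dimensional Hopf algebras it is classical that such traces give integrals, see \cite{VD1} and the account in \cite{KR}. The finite rank property is familiar from the study of smash products \cite{DVZ,ZW}. We use it as the starting point of the duality.

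\head{Content of the paper}
In \emph{Section} \ref{s:integrals} we prove the uniqueness and the finite rank property of the dual space. \emph{Section} \ref{s:duality} contains the proof of the duality theorem. In \emph{Section} \ref{s:examples} we compute the traces for a groupoid, and \emph{Section} \ref{s:conclusion} has some closing remarks.

\head{Conventions and notations}
Algebras are over $\mathbb C$. We write $A'$ for the linear dual of $A$, $\iota$ for identity maps and $\omega S$ for $\omega\circ S$. Products and actions of subspaces denote linear spans. A subspace of $A'$ is \emph{separating} if $0$ is the only element of $A$ on which it vanishes. Such a subspace restricts onto the full dual of every finite-dimensional subspace of $A$. A functional $\omega$ is \emph{faithful} if the bilinear form $(x,y)\mapsto\omega(xy)$ is non-degenerate on both sides.

We use the Sweedler notation in the usual way. By (F2), a leg may be covered from either side. The source and target maps $A\to M(A)$ are $\eps_s(x)=\sum S(x_{(1)})x_{(2)}$ and $\eps_t(x)=\sum x_{(1)}S(x_{(2)})$.

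The \emph{mirror image} of a statement is the same statement for $(A\op,\Delta\cop)$. It is obtained by reading products and tensor products backwards, and it exchanges the indices $1$ and $2$.

\section{Integrals and the dual space}\label{s:integrals}

Let $(A,\Delta)$ be a regular weak multiplier Hopf algebra. A functional is \emph{reduced} if it is a sum of functionals $f(a\dt)$ and $f(\dt a)$ with $f\in A'$ and $a\in A$. The reduced functionals form a separating space. For reduced $\omega$, the elements
\[
\omega\tr x=(\iota\ot\omega)\Delta(x),\qquad x\tl\omega=(\omega\ot\iota)\Delta(x)
\]
belong to $A$, and $\eps$ takes the value $\omega(x)$ on both. Coassociativity says that $(\omega'\tr x)\tl\omega=\omega'\tr(x\tl\omega)$. Applying $\eps$, we get two expressions for the \emph{product} of reduced functionals:
\begin{equation}\label{eq:product}
(\omega\omega')(x):=\omega(\omega'\tr x)=\omega'(x\tl\omega).
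\end{equation}

We need one well-known property of the counit.

\begin{lemma}\label{lem:counit}
For $x,y\in A$ we have
\[
x\tl\eps(\dt y)=x\,\eps_t(y),\qquad \eps(x\dt)\tr y=\eps_s(x)\,y.
\]
\end{lemma}

\begin{proof}
By (W2), $\Delta(x)(y\ot z)=\Delta(x)\,T_1R_1(y\ot z)=T_1\big((x\ot1)R_1(y\ot z)\big)$. Apply $\eps\ot\iota$ to get $(x\tl\eps(\dt y))z=x\,\eps_t(y)z$, and cancel $z$. The second formula is the mirror image of the first.
\end{proof}

\head{Left and right integrals}
The following definition is that of \cite{VW3}.

\begin{definition}
A functional $\varphi$ is \emph{left invariant} if $(\iota\ot\varphi)\Delta(A)\subseteq A_t$. A functional $\psi$ is \emph{right invariant} if $(\psi\ot\iota)\Delta(A)\subseteq A_s$. The non-zero ones are the left and right \emph{integrals}.
\end{definition}

By (F3), passing to $A\op$ does not change these notions, while passing to $A\cop$ exchanges them. By (F2), composition with $S$ or $S^{-1}$ therefore exchanges them as well.

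\begin{proposition}\label{prop:strong}
Let $\varphi$ be left invariant, let $\omega$ be reduced and let $a,x\in A$. Then
\begin{gather}
\varphi(a\dt)\tr x=S\big(\varphi(\dt x)\tr a\big),\label{eq:strong}\\
\omega\,\varphi(a\dt)=\varphi\big((a\tl\omega S)\dt\big),\qquad
\omega\,\varphi(\dt a)=\varphi\big(\dt(a\tl\omega S^{-1})\big).\label{eq:ideal}
\end{gather}
\end{proposition}

\begin{proof}
Put $P(z)=(\iota\ot\varphi)\Delta(z)\in A_t$. By (W2), for $p\in A$,
\[
(p\ot a)\Delta(x)=T_2R_2(p\ot a)\,\Delta(x)=\sum(pS(a_{(1)})\ot1)\Delta(a_{(2)}x).
\]
Apply $\iota\ot\varphi$ and cancel $p$. This gives
\[
\varphi(a\dt)\tr x=\sum S(a_{(1)})P(a_{(2)}x),
\]
where $\sum a_{(1)}\ot a_{(2)}x$ is the finite sum $T_1(a\ot x)$.

For $t\in A_t$ we have $\Delta(S(p)t)=\Delta(S(p))(t\ot1)$ by (F3). Since $S$ flips the coproduct, $\omega\tr(S(p)t)=S(p\tl\omega S)\,t$. By coassociativity, letting $\omega$ act on the sum above thus amounts to replacing $a$ by $a\tl\omega S$. In other words,
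\[
\omega\tr\big(\varphi(a\dt)\tr x\big)=\varphi\big((a\tl\omega S)\dt\big)\tr x .
\]
Now apply $\eps$ and use \eqref{eq:product}:
\[
\omega\big(\varphi(a\dt)\tr x\big)=\varphi\big((a\tl\omega S)x\big)=\omega\big(S(\varphi(\dt x)\tr a)\big).
\]
The first equality is the first formula in \eqref{eq:ideal}. The outer terms give \eqref{eq:strong}, because $\omega$ is an arbitrary reduced functional. Applying $\omega S^{-1}$ to \eqref{eq:strong} gives the second formula in \eqref{eq:ideal}, with $a$ and $x$ exchanged.
\end{proof}

\head{The dual space $\wh A$}
It pays to consider arbitrary sets of integrals.

\begin{definition}
For any set $\mathcal I$ of left invariant functionals, the two spaces
\[
\operatorname{span}\{\varphi(\dt a)\mid\varphi\in\mathcal I,\ a\in A\},\qquad
\operatorname{span}\{\varphi(a\dt)\mid\varphi\in\mathcal I,\ a\in A\}
\]
are called \emph{left Fourier spaces}. Sets of right invariant functionals define \emph{right Fourier spaces} in the same way.

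If both spaces are separating when $\mathcal I$ is the set of all left integrals, then $A$ is said to have a \emph{faithful set of integrals}. In that case the \emph{dual} $\wh A$ is the first of these two spaces.
\end{definition}

Composition with $S^{\pm1}$ exchanges left and right Fourier spaces and preserves the property of being separating. So right integrals may be used equally well in the definition of a faithful set, and $A\op$ and $A\cop$ have a faithful set of integrals whenever $A$ has one.

\begin{proposition}\label{prop:unique}
There is at most one separating Fourier space $D$, left or right. It satisfies $D\tr A=A\tl D=A$ and $DD=D$.
\end{proposition}

\begin{proof}
Let $D$ be any separating Fourier space. It is stable under all maps $\omega\mapsto\omega(a\dt)$ or under all maps $\omega\mapsto\omega(\dt a)$. Passing to $A\op$ if necessary, assume the former. Then $A\tl D$ contains $(\omega\ot\iota)T_2(a\ot x)$ for all $\omega\in D$. As $D$ is separating and $T_2(a\ot x)$ is a finite sum, it contains these elements for all $\omega\in A'$. So $A\tl D=A$ by fullness. The same result for $A\cop$ is $D\tr A=A$.

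Now let $\mathcal L$ be a left and $\mathcal R$ a right Fourier space, both separating. We have just seen that $A\tl(\mathcal R\circ S^{\pm1})=A$, so \eqref{eq:ideal} gives $\mathcal R\mathcal L=\mathcal L$. In $A\cop$ the product of functionals is reversed and left and right are exchanged, so there the same equality reads $\mathcal R\mathcal L=\mathcal R$. Hence
\[
\mathcal L=\mathcal R\mathcal L=\mathcal R .
\]
Finally, $D\circ S$ is a separating Fourier space of the kind opposite to $D$. So every separating Fourier space equals $D$ or $D\circ S$, these two are equal, and $DD=D$.
\end{proof}

\emph{From now on $A$ has a faithful set of integrals, and we write $B=\wh A$.} By the proposition, $B\circ S=B$, and $B$ is also the dual space of $A\op$ and of $A\cop$. Moreover $B$ is spanned by the functionals $\varphi(a\dt)$ as well as by the functionals $\varphi(\dt a)$. In particular $b(a\dt)$ and $b(\dt a)$ are in $B$ for $b\in B$ and $a\in A$.

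By (F1), finitely many elements $b\in B$ satisfy $b=b(e\dt)=b(\dt f)$ for suitable common $e,f\in A$. We extend $b$ to $M(A)$ by
\[
b(m)=b(em)=b(emf)=b(mf).
\]
This does not depend on $e$ or $f$ and is linear in $b$. If $b=\omega(a\dt)$ with $\omega\in A'$, then $b(m)=\omega(am)$, as one sees by choosing $e$ with $ae=a$. Likewise $b(m)=\omega(ma)$ if $b=\omega(\dt a)$.

\begin{proposition}\label{prop:finite}
Let $a\in A$ and $b\in B$. Each of the four operators that send $x\in A$ to
\[
a(b\tr x),\qquad(b\tr x)a,\qquad a(x\tl b),\qquad(x\tl b)a
\]
has the form $x\mapsto\sum_ib_i(x)a_i$, with finitely many $a_i\in A$ and $b_i\in B$.
\end{proposition}

\begin{proof}
We may take $b=\varphi(\dt c)$ with $\varphi$ a left integral. By \eqref{eq:strong},
\begin{equation}\label{eq:action}
b\tr x=\sum S^{-1}(c_{(1)})\,\varphi(xc_{(2)}).
\end{equation}
Multiplication by $a$ on either side covers $c_{(1)}$, so that the sum becomes a finite one that does not depend on $x$. This settles the first two operators. For the other two, pass to $A\cop$.
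\end{proof}

\section{Duality}\label{s:duality}

We keep the assumptions and notations of the previous section. Elements of $A$ will also be viewed as functionals on $B$. This embeds $A$ in $B'$, because $B$ is separating.

\head{The dual algebra and its coproduct}
We give $B$ the product \eqref{eq:product}.

\begin{proposition}
The space $B$ is a non-degenerate idempotent algebra, and $\tr$ and $\tl$ make $A$ into a $B$-bimodule.
\end{proposition}

\begin{proof}
We know that $BB=B$. Both $(bb')b''$ and $b(b'b'')$ send $x$ to $b'(b''\tr x\tl b)$, so the product is associative. Since $B$ is separating, the module laws follow from this and \eqref{eq:product}. If $bB=0$, then $b$ vanishes on $B\tr A=A$. If $Bb=0$, then $b$ vanishes on $A\tl B=A$.
\end{proof}

Let $B\ot B$ act on $A\ot A$ leg by leg. Then $(A\ot A)'$ is a bimodule over $B\ot B$, with
\[
(\xi\beta)(X)=\xi(\beta\tr X),\qquad(\beta\xi)(X)=\xi(X\tl\beta).
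\]
It contains $B\ot B$ with its own product. A functional $\xi$ therefore defines a multiplier of $B\ot B$ as soon as $\xi\beta$ and $\beta\xi$ lie in $B\ot B$ for all $\beta\in B\ot B$. We use the same formulas for $\beta=1\ot b$ and $\beta=b\ot1$.

Let $\wh T_1,\wh R_1,\wh T_2,\wh R_2$ be the transposes of $T_2,R_2,T_1,R_1$, in this order. Explicitly,
\begin{equation}\label{eq:four}
\begin{aligned}
\wh T_1(b\ot b')(x\ot y)&=b\big(x(b'\tr y)\big),&
\wh R_1(b\ot b')(x\ot y)&=b\big(xS(b'\tr y)\big),\\
\wh T_2(b\ot b')(x\ot y)&=b'\big((x\tl b)y\big),&
\wh R_2(b\ot b')(x\ot y)&=b'\big(S(x\tl b)y\big).
\end{aligned}
\end{equation}
These maps send $B\ot B$ into itself. Indeed, let $b=b(\dt f)$ and write $(b'\tr y)f=\sum b_i(y)a_i$ by Proposition \ref{prop:finite}. Then $\wh T_1(b\ot b')=\sum b(\dt a_i)\ot b_i$. For $\wh R_1$, argue in the same way with $S(b'\tr y)f=S(S^{-1}(f)(b'\tr y))$. The other two cases are mirror images.

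\begin{proposition}\label{prop:coproduct}
The formula $\wh\Delta(b)=b\circ\mu$ defines a full coproduct on $B$. Its canonical maps are $\wh T_1$ and $\wh T_2$, and $\wh\eps(b)=b(1)$ is a counit.
\end{proposition}

\begin{proof}
i) By \eqref{eq:four}, $\wh\Delta(b)(1\ot b')=\wh T_1(b\ot b')$ and $(b'\ot1)\wh\Delta(b)=\wh T_2(b'\ot b)$. In particular $\wh\Delta(b)$ is a multiplier.

ii) Write $\wh T_1(b'\ot b'')=\sum_ib_i\ot b_i'$. The value of $\wh\Delta(b)\wh\Delta(b')(1\ot b'')$ at $x\ot y$ is
\begin{align*}
\sum_ib\big((b_i\tr x)(b_i'\tr y)\big)
&=\sum b(x_{(1)}y_{(1)})\,b'\big(x_{(2)}(b''\tr y_{(2)})\big)\\
&=(bb')\big(x(b''\tr y)\big).
\end{align*}
Here $b=b(\dt f)$, the element $f$ covers $y_{(1)}$, and then $y_{(1)}f$ covers $x_{(1)}$. The last expression is the value of $\wh\Delta(bb')(1\ot b'')$, so $\wh\Delta$ is a homomorphism.

iii) The map $T_1\ot\iota$ multiplies the middle factor of $A\ot A\ot A$ from the left, while $\iota\ot T_2$ and $\iota\ot R_2$ multiply it from the right. So the first map commutes with the other two. By transposition,
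\begin{equation}\label{eq:commute}
\wh T_2\ot\iota\ \text{ commutes with }\ \iota\ot\wh T_1\ \text{ and with }\ \iota\ot\wh R_1 .
\end{equation}
The first half of this statement is coassociativity.

iv) For $y\in A$ we have
\begin{equation}\label{eq:slice}
(\iota\ot y)\wh T_1(b\ot b')=b\big(\dt(b'\tr y)\big).
\end{equation}
These elements span $B$ because $B\tr A=A$. Applying $\wh\eps$ to \eqref{eq:slice} gives $b(b'\tr y)=(bb')(y)$, so $(\wh\eps\ot\iota)\wh T_1(b\ot b')=bb'$. Together with the mirror images, this shows that $\wh\Delta$ is full and that $\wh\eps$ is a counit.
\end{proof}

\head{The antipode and the canonical idempotent}
Note that $A\cop$ has the dual algebra $B\op$, with the same coproduct $\wh\Delta$.

\begin{theorem}\label{thm:dual}
The pair $(\wh A,\wh\Delta)$ is a regular weak multiplier Hopf algebra. Its antipode is $\wh S(b)=b\circ S$ and its canonical idempotent is $\wh E=\eps\circ\mu$.
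\end{theorem}

\begin{proof}
(W1) The map $\wh S$ is a bijection of $B$. By \eqref{eq:four}, the elements
\[
(b''\ot1)\wh R_1(b\ot b')\qquad\text{and}\qquad\big((\iota\ot\wh S)\wh T_2(b''\ot b)\big)(1\ot b')
\]
both take the value $b\big((x\tl b'')S(b'\tr y)\big)$ at $x\ot y$. This is the required formula for $\wh R_1$, and the one for $\wh R_2$ is its mirror image. The relations between $\wh T_i$ and $\wh R_i$ are the transposes of the relations in $A$.

(W2) By \eqref{eq:product} and Lemma \ref{lem:counit},
\begin{align*}
\big(\wh E(b\ot b')\big)(x\ot y)&=\eps\big((b\tr x)(b'\tr y)\big)=b\big(x\,\eps_t(b'\tr y)\big)\\
&=(b\ot b')\big(R_2T_2(x\ot y)\big).
\end{align*}
So $\wh E\beta=\wh T_1\wh R_1(\beta)$ for $\beta\in B\ot B$. The mirror image is $\beta\wh E=\wh T_2\wh R_2(\beta)$. In particular $\wh E$ is a multiplier.

(W3) By \eqref{eq:commute} and (W2), the map $\wh T_2\ot\iota$ commutes with left multiplication by $1\ot\wh E$. Apply this to $b\ot\beta$ and cancel $b$. We get
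\[
(\wh\Delta\ot\iota)(\wh E\beta)=(1\ot\wh E)\,(\wh\Delta\ot\iota)(\beta).
\]
Since $(\wh\Delta\ot\iota)(B\ot B)\,B^{\ot3}=(\wh E\ot1)B^{\ot3}$, it follows that $(\wh\Delta\ot\iota)(\wh E)=(1\ot\wh E)(\wh E\ot1)$. Replacing $A$ by $A\cop$ reverses the product of $B$ and changes neither $\wh\Delta$ nor $\wh E$. This gives the formula with the two factors in the other order.
\end{proof}

\head{Integrals on the dual and biduality}
Right invariance on $B$ can be tested as follows.

\begin{lemma}\label{lem:test}
Let $\psi\in B'$. Suppose that for each $b$ in a spanning subset of $B$ there is a $v\in A$ such that $\psi(b(\dt x))=\eps(xv)$ for all $x\in A$. Then $\psi$ is right invariant.
\end{lemma}

\begin{proof}
Take such $b$ and $v$, and put $m=(\psi\ot\iota)\wh\Delta(b)\in M(B)$ and $t=\eps_t(v)$. By \eqref{eq:slice} and Lemma \ref{lem:counit},
\[
(mb')(y)=\eps\big((b'\tr y)v\big)=b'(yt)
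\]
for all $b'\in B$ and $y\in A$. Hence $\wh T_2(b''\ot mb')$ and $(1\ot m)\wh T_2(b''\ot b')$ both take the value $b'((x\tl b'')yt)$ at $x\ot y$. Thus $\wh\Delta(mb')=(1\ot m)\wh\Delta(b')$ for all $b'$. This means that $\wh\Delta(m)=(1\ot m)\wh E$, so $m\in B_s$ by (F3).
\end{proof}

Recall that a finite rank operator $x\mapsto\sum\omega_i(x)a_i$ on a vector space has the trace $\sum\omega_i(a_i)$. By Proposition \ref{prop:finite}, the operator $x\mapsto aS^2(b\tr x)$ has finite rank. So every $a\in A$ defines a linear functional on $B$ by
\[
\psi_a(b)=\operatorname{Tr}\big(x\mapsto aS^2(b\tr x)\big).
\]

\begin{proposition}\label{prop:trace}
The functionals $\psi_a$ are right invariant. The span of the functionals $\psi_a(\dt b)$, with $a\in A$ and $b\in B$, is the subspace $A$ of $B'$.
\end{proposition}

\begin{proof}
i) Let $b=\varphi(\dt c)$ with $\varphi$ a left integral. By \eqref{eq:action}, the operator in question is $x\mapsto\sum aS(c_{(1)})\varphi(xc_{(2)})$. Taking the trace, we find
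\begin{equation}\label{eq:trace}
\psi_a\big(\varphi(\dt c)\big)=\nu(c),\qquad\text{where }\ \nu=\varphi(a\dt)\circ\eps_s .
\end{equation}
For $b'\in B$ and $z,d\in A$, Lemma \ref{lem:counit} gives $b'(\eps_s(z)d)=\eps(z(d\tl b'))$. The functionals $b'(\dt d)$ span $B$ and the elements $d\tl b'$ span $A$. So $B\circ\eps_s$ is the space
\[
N=\{\eps(\dt u)\mid u\in A\}.
\]
As the functionals $\varphi(a\dt)$ span $B$, the functionals $\nu$ in \eqref{eq:trace} lie in $N$ and span it.

ii) Write $\nu=\eps(\dt u)$. Since $b(\dt x)=\varphi(\dt xc)$, formula \eqref{eq:trace} gives $\psi_a(b(\dt x))=\eps(xcu)$. So $\psi_a$ is right invariant by Lemma \ref{lem:test}.

iii) By \eqref{eq:ideal} and \eqref{eq:trace}, for all $b'\in B$,
\[
\psi_a(b'b)=\nu(c\tl b'S^{-1})=b'\big(S^{-1}(\nu\tr c)\big).
\]
The functionals $\psi_a(\dt b)$ therefore span $S^{-1}(N\tr A)$. Now
\[
N\tr A=(\iota\ot\eps)T_1(A\ot A)=(\iota\ot\eps)\big(E(A\ot A)\big).
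\]
This space contains $(\iota\ot\eps)(\Delta(p)(q\ot1))=pq$ for all $p,q\in A$, so it is all of $A$.
\end{proof}

\begin{theorem}\label{thm:bidual}
The dual $(\wh A,\wh\Delta)$ has a faithful set of integrals. The evaluation map is an isomorphism of $(A,\Delta)$ onto the dual of $(\wh A,\wh\Delta)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:trace}, $A$ is a right Fourier space for $B$, spanned by functionals $\psi(\dt b)$. Apply the same proposition to $A\cop$. Its dual $B\op$ has the same right integrals as $B$, so $A$ is also spanned by functionals $\psi(b\dt)$ with $\psi$ right invariant. Clearly $A$ separates the points of $B$. So $B$ has a faithful set of integrals, and Proposition \ref{prop:unique}, applied to $B$, gives $\wh B=A$ as subspaces of $B'$.

Since $B\tr A=A$, formula \eqref{eq:slice} shows that $(\iota\ot y)\wh\Delta(b)=b(\dt y)$ for all $y\in A$. The product of $x$ and $y$ in $\wh B$ is therefore $b\mapsto b(xy)$, which is their product in $A$. The canonical maps of $\wh B$ are the transposes of $\wh T_2$ and $\wh T_1$, that is, $T_1$ and $T_2$. So the coproducts agree as well.
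\end{proof}

\head{The case of a single faithful integral}
Here no trace is needed.

\begin{theorem}\label{thm:single}
If $A$ has a faithful integral, then so has $\wh A$.
\end{theorem}

\begin{proof}
Composing with $S$ if necessary, we have a faithful left integral $\varphi$. The functionals $\varphi(\dt c)$ form a separating Fourier space, which is $B$ by Proposition \ref{prop:unique}. The element $c$ is determined by $\varphi(\dt c)$, so we can define $\psi(\varphi(\dt c))=\eps(c)$. By Lemma \ref{lem:test}, with $v=c$, this functional is right invariant. By \eqref{eq:ideal},
\[
\psi\big(b'\,\varphi(\dt c)\big)=\eps(c\tl b'S^{-1})=b'(S^{-1}(c)).
\]
The right hand side is non-degenerate in $b'$ and in $c$. So $\psi$ is a faithful right integral, and $\psi\circ\wh S$ is a faithful left integral.
\end{proof}

\section{The examples associated with a groupoid}\label{s:examples}

Let $G$ be a groupoid with source and target maps $s$ and $t$. Take for $A$ the algebra $K(G)$ of finitely supported functions, with $\Delta(x)(p,q)=x(pq)$. Here and below, a term that contains an undefined product is $0$. Summation over $G$ is a faithful left integral, so $\wh A$ is spanned by the point evaluations $\lambda_g$. They multiply as in the groupoid algebra $\mathbb CG$, and $(\lambda_g\tr x)(p)=x(pg)$.

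We have $S^2=\iota$, and the operator $x\mapsto a(\lambda_g\tr x)$ sends the point mass $\delta_q$ to $a(qg^{-1})\delta_{qg^{-1}}$. It is the finite support of $a$ that makes the rank finite. The diagonal vanishes unless $g$ is a unit, and for a unit $g$ we get
\[
\psi_a(\lambda_g)=\sum_{s(q)=g}a(q).
\]

In the other direction, take $A=\mathbb CG$, so that $\wh A=K(G)$. For $a=\sum a(p)\lambda_p$ and $f\in K(G)$, the operator is $\lambda_g\mapsto f(g)\,a\lambda_g$. Its trace is
\[
\psi_a(f)=\sum_ga(t(g))f(g).
\]
Both results agree with the description of the integrals in Section 3 of \cite{VW3}.

\section{Conclusion and further research}\label{s:conclusion}

The integrals on $A$ enter the proof only through Proposition \ref{prop:strong}. Once the dual space is known to be unique and to have the finite rank property, the axioms transpose and the trace supplies the dual integrals. Proposition \ref{prop:unique} also has a practical use: the dual can be computed from any set of integrals that generates a separating space.

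We have not treated the modular data of the integrals or the description of the source and target algebras of $\wh A$. The duality theorem does not depend on them, and we refer to \cite{VW3} for these topics. It would be interesting to know whether a trace relative to the base algebra can shorten the duality theory of multiplier Hopf algebroids in \cite{T} in a similar way.

\begin{thebibliography}{99}

\bibitem{BNS} G.~B\"ohm, F.~Nill and K.~Szlach\'anyi, \emph{Weak Hopf algebras I. Integral theory and $C^*$-structure}, J.\ Algebra 221 (1999), 385--438.

\bibitem{DNR} S.~D\u asc\u alescu, C.~N\u ast\u asescu and \c S.~Raianu, \emph{Hopf algebras. An introduction}, Marcel Dekker, 2001.

\bibitem{DVZ} B.~Drabant, A.~Van Daele and Y.~Zhang, \emph{Actions of multiplier Hopf algebras}, Comm.\ Algebra 27 (1999), 4117--4172.

\bibitem{KR} L.~H.~Kauffman and D.~E.~Radford, \emph{On two proofs for the existence and uniqueness of integrals for finite-dimensional Hopf algebras}, arXiv:math/9911081.

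\bibitem{T} T.~Timmermann, \emph{On duality of algebraic quantum groupoids}, Adv.\ Math.\ 309 (2017), 692--746; arXiv:1605.06384.

\bibitem{TVW} T.~Timmermann, A.~Van Daele and S.~Wang, \emph{Pairing and duality of algebraic quantum groupoids}, arXiv:1910.09897.

\bibitem{VD1} A.~Van Daele, \emph{The Haar measure on finite quantum groups}, Proc.\ Amer.\ Math.\ Soc.\ 125 (1997), 3489--3500.

\bibitem{VD2} A.~Van Daele, \emph{An algebraic framework for group duality}, Adv.\ Math.\ 140 (1998), 323--366.

\bibitem{VW1} A.~Van Daele and S.~Wang, \emph{Weak multiplier Hopf algebras I. The main theory}, J.\ Reine Angew.\ Math.\ 705 (2015), 155--209; arXiv:1210.4395.

\bibitem{VW2} A.~Van Daele and S.~Wang, \emph{Weak multiplier Hopf algebras II. The source and target algebras}, arXiv:1403.7906, version of 25 September 2015.

\bibitem{VW3} A.~Van Daele and S.~Wang, \emph{Weak multiplier Hopf algebras III. Integrals and duality}, arXiv:1701.04951, version of 25 September 2017.

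\bibitem{ZW} N.~Zhou and S.~Wang, \emph{A duality theorem for weak multiplier Hopf algebra actions}, arXiv:1701.02862.

\end{thebibliography}

\end{document}
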